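# Exact lower bounds on mesoscopic mechanical disorder in disordered solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimensionless fluctuations $\chi$ of the shear modulus $G$ quantify mechanical disorder in solids. Simulations suggest that $\chi$ is bounded from below in self-organized glasses and diverges at unjamming. Here we derive exact lower bounds in both settings. For any isotropic glass quenched from an equilibrium melt, we bound $\chi^2$ by three measurable terms, which describe frozen-in stress, acoustoelastic coupling and thermal annealing. For a glass at its arrest temperature $T_{\rm p}$, the inequality gives the parameter-free floor $\chi^2\ge\rho k_{\rm B}T_{\rm p}/\langle G\rangle$, where $\rho$ is the number density. A similar floor holds at zero temperature if the quench is elastic. A solvable melt attains the inequality and has arbitrarily small $\chi$, so no numerical constant can replace the floor at this level of generality. For three-dimensional spring networks of arbitrary geometry, pruned in proportion to bond redundancy, we obtain an exact finite-size law. It implies that $\chi$ diverges at least as fast as $(z-6)^{-1/2}$, with an explicit amplitude. An averaged form of this bound holds for every pruning rule with bounded feedback.

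## I. Introduction

Two pieces of a disordered solid, prepared in the same way, have slightly different elastic constants. The size of this difference is captured by

$$\chi=\sqrt N\,\frac{{\rm std}(G)}{\langle G\rangle},$$

where $N$ is the number of particles and the statistics are taken over realizations. This quantifier is closely related to the disorder parameter of heterogeneous elasticity theory [2]. It also tracks the Rayleigh attenuation of sound in computer glasses [3].

González-López, Bouchbinder and Lerner [1] measured $\chi$ in many model solids and reported two main findings. First, in glasses quenched from a melt, $\chi$ appears to level off near $0.9$ at deep supercooling, although the mean modulus keeps evolving. They proposed that self-organized glasses obey a generic lower bound. Second, in spring networks $\chi$ grows as $(z-z_{\rm c})^{-1/2}$ when the coordination $z$ approaches the Maxwell threshold $z_{\rm c}$.

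Values between 1 and 4 remain typical of atomistic computer glasses [4]. The growth near unjamming has been studied through scaling arguments and simulations of networks and packings [5–7]. To our knowledge, the lower bound has not been derived, and the exponent $1/2$ has not been obtained from an exact calculation for networks embedded in space.

Several earlier results are relevant. Yoshino and Mézard [8] related the rigidity of a glass to the variance of its frozen shear stress. Wittmer and Xu [9] confirmed this sum rule in simulations and extended it to inequalities. These works concern the *mean* modulus. Shimada and De Giuli [10] computed the modulus fluctuations generated by random frozen stress in a continuum model, which is the closest precedent for our mechanism. Bounding a variance by a response coefficient is the Cramér–Rao argument, applied to disordered systems in Ref. [11] and to supercooled liquids in Ref. [12].

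What prevents a melt from freezing into an elastically uniform solid? Is the floor a pure number? Must $\chi$ diverge at unjamming? We address these questions with exact inequalities, summarized in Table I.

**Table I.** Solids considered in this work and the bounds obtained. We set $k_{\rm B}=1$.

| Solid | Formation protocol | Result |
|---|---|---|
| Spring networks | Pruning by redundancy | $\chi^2\ge\chi_*^2+\frac{16}{7}\left(\frac1{z-6}-\frac1{z_*-6}\right)$ for $N\to\infty$ |
| Spring networks | Any pruning rule | Averaged bound, Eq. (10) |
| Glasses | Any quench from a melt | Three-term bound, Eq. (13) |
| Glasses | Arrest at $T_{\rm p}$ | $\chi^2\ge\rho T_{\rm p}/\langle G\rangle$ |
| Glasses | Elastic quench | $\chi^2\ge\rho T_{\rm p}/G_\infty$ |
| Phantom networks | Quench from a melt | Equality in Eq. (13) |
| Soft spheres | Steepest descent from an isobaric melt | Explicit floor, Eq. (17) |

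Section II collects the consequences of rotational invariance. Section III derives the bounds, starting with networks, whose disorder is tuned externally, and proceeding to self-organized glasses. Section IV discusses what is and is not established. Two technical points are deferred to the Appendices.

## II. The quantifier $\chi$ and rotational invariance

We work in three dimensions, with volume $V$ and $\rho=N/V$. A sample is described by its relaxed energy $E(F)$, or its free energy at finite temperature, as a function of the deformation gradient $F$. We take $E$ to be twice differentiable near $F=1$ and unchanged by rigid rotations. The simple-shear moduli are

$$G_{ij}=\frac1V\frac{d^2}{d\gamma^2}E\big(1+\gamma\,\mathbf e_i\mathbf e_j^{T}\big)\Big|_{\gamma=0},\qquad i\ne j. \tag{1}$$

The modulus used in Ref. [1] is $G\equiv G_{xy}$, and we assume $\langle G\rangle>0$.

All ensembles are statistically isotropic. A cubic periodic cell is made exactly isotropic by giving it a uniformly random orientation. Second moments are assumed finite; if ${\rm Var}\,G$ is infinite, the lower bounds hold trivially.

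**Stressed samples.** The energy depends only on $\eta=(F^TF-1)/2$, so that $E/V={\rm const}+\sigma\!:\!\eta+\frac12\eta\!:\!c\!:\!\eta+\dots$, where $\sigma$ is the stress. For shear in the $xy$ plane,

$$\eta=\frac\gamma2(\mathbf e_x\mathbf e_y^T+\mathbf e_y\mathbf e_x^T)+\frac{\gamma^2}2\mathbf e_y\mathbf e_y^T .$$

Hence $G_{xy}=c_{xyxy}+\sigma_{yy}$, and likewise $G_{yx}=c_{xyxy}+\sigma_{xx}$. Every sample therefore obeys Biot's relation [13],

$$G_{xy}-G_{yx}=\sigma_{yy}-\sigma_{xx}. \tag{2}$$

The two moduli on the left have the same distribution. A fluctuating normal stress difference thus forces $G$ to fluctuate.

**Unstressed samples.** The shear response is a quadratic form on the five-dimensional space of traceless symmetric strains. We normalize this space so that a unit simple shear has unit length. The form is then a symmetric $5\times5$ matrix $C$, and $G$ is one of its diagonal entries.

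Write $C=g\,1+A$ with ${\rm tr}A=0$. Averaging over orientations (Appendix A) gives $\langle G\rangle=\langle g\rangle$ and

$$\chi^2=\chi_{\rm iso}^2+\chi_{\rm an}^2,\qquad 
\chi_{\rm iso}^2=\frac{N\,{\rm Var}\,g}{\langle G\rangle^2},\qquad 
\chi_{\rm an}^2=\frac{2}{35}\frac{N\langle{\rm tr}A^2\rangle}{\langle G\rangle^2}. \tag{3}$$

## III. Bounds on mechanical noise in disordered solids

### A. Spring networks pruned by redundancy

Consider $N$ nodes in a periodic cell, joined by relaxed Hookean springs of arbitrary stiffnesses $k_b$. Let $B$ map node displacements to spring extensions, and let $e$ map the five shear strains to affine extensions. In both matrices, row $b$ is multiplied by $\sqrt{k_b}$. Minimizing the energy over the displacements gives

$$C=\frac1V\,e^T\mathcal Pe, \tag{4}$$

where $\mathcal P$ is the orthogonal projector onto $\ker B^T$. Its rank $n$ is the number of states of self-stress. For a rigid network, $n=N(z-6)/2+3$.

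The diagonal element $\mathcal P_{bb}$ measures the redundancy of spring $b$, and $\sum_b\mathcal P_{bb}=n$. Cutting a spring with $\mathcal P_{bb}>0$ keeps only the self-stresses that vanish on it. As in Ref. [14], this replaces $\mathcal P_{ij}$ by $\mathcal P_{ij}-\mathcal P_{ib}\mathcal P_{bj}/\mathcal P_{bb}$. Consequently

$$C\to C-v_bv_b^T,\qquad v_b=\frac{(\mathcal Pe)_b}{\sqrt{V\mathcal P_{bb}}}\in\mathbb R^5. \tag{5}$$

At each step we cut spring $b$ with probability $\mathcal P_{bb}/n$. This rule never creates a floppy mode, and it lowers $n$ by one. In linear regression it is known as reverse iterative volume sampling [15].

The parent networks may come from any isotropic ensemble with a common number $n_*\ge2$ of self-stresses. A star denotes parent quantities.

**Theorem 1.** *Define $Y=\chi_{\rm an}^2-\frac87\chi_{\rm iso}^2$ and $q=\frac{n_*-n}{n(n_*-1)}$. For every $N$ and every $1\le n\le n_*$,*

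$$Y=\tfrac87Nq+(1-q)Y_*,\qquad \chi^2\ge\tfrac87Nq+(1-q)\chi_*^2. \tag{6}$$

*Proof.* Since $\mathcal P^2=\mathcal P$, the mean loss in one step is

$$\sum_b\frac{\mathcal P_{bb}}n\,v_bv_b^T=\frac Cn. \tag{7}$$

The expectation of $C$ is therefore multiplied by $1-1/n$.

Now consider $D=\frac12[({\rm tr}\,C)^2-{\rm tr}\,C^2]$. Under a rank-one update the terms quartic in $v$ cancel:

$$D(C-vv^T)=D(C)-|v|^2\,{\rm tr}\,C+v^TCv .$$

By Eq. (7), the expectation of $D$ is multiplied by $1-2/n$. Iterating both relations gives

$$\langle G\rangle=\frac n{n_*}\langle G\rangle_*,\qquad \langle D\rangle=\frac{n(n-1)}{n_*(n_*-1)}\langle D\rangle_* .$$

The ratio $\langle D\rangle/\langle G\rangle^2$ is thus its parent value times $(1-1/n)/(1-1/n_*)=1-q$.

The rule is rotation invariant, so Eq. (3) holds at every stage. Using $D=10g^2-\frac12{\rm tr}A^2$, we find

$$\frac{\langle D\rangle}{\langle G\rangle^2}=10\Big(1-\frac{7Y}{8N}\Big).$$

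This proves the identity for $Y$.

For a given parent, the mean of $g$ is $(n/n_*)g_*$. The law of total variance then gives $\chi_{\rm iso}\ge\chi_{{\rm iso},*}$. The inequality follows from $\chi^2=Y+\frac{15}7\chi_{\rm iso}^2$ and $0\le q\le1$. ∎

Take $N\to\infty$ for rigid parents with bounded $\chi_*$. Then

$$Y-Y_*=\frac{16}7\Big(\frac1{z-6}-\frac1{z_*-6}\Big),\qquad 
\chi^2\ge\chi_*^2+\frac{16}7\Big(\frac1{z-6}-\frac1{z_*-6}\Big). \tag{8}$$

The combination $Y$ diverges with exponent exactly one, and its amplitude is independent of geometry and stiffnesses. It follows that $\chi$ diverges at least as fast as $(z-6)^{-1/2}$. No mean-field approximation or independence of bond directions is involved. Equation (6) also covers the finite-size regime: at $n=1$ it gives $\chi^2\ge8N/7$.

The constant in Eq. (6) cannot be increased. Take one node per cell, joined to its periodic images by springs of lengths $r_b$ with equal $k_br_b^2$. Then $\mathcal P=1$, and $|v_b|^2$ is the same for all springs. Hence $\chi_{\rm iso}=0$ throughout, and the inequality is an equality.

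### B. Spring networks under arbitrary pruning

Other rules, including the coordination-based rule of Ref. [1], need not satisfy Eq. (7). They still lose stiffness in rank-one steps, and each such step injects anisotropy.

Consider any rotation-invariant rule that removes one spring at a time until $C=0$. Label the stages backwards, so that $C_0=0$ and $C_{m-1}=C_m-L_m$. By Eq. (5), $L_m$ is positive semidefinite and has rank at most one. Let $G_m$ be the mean modulus at stage $m$, and set $\Delta_m=G_m-G_{m-1}$ and $a_m=\langle{\rm tr}A_m^2\rangle$.

We define a feedback coefficient $\theta_m$ by

$$\langle{\rm tr}(A_mL_m)\rangle=\theta_m\frac{\Delta_m}{G_m}a_m, \tag{9}$$

with $\theta_m=0$ if $\Delta_ma_m=0$. It compares the rate at which existing anisotropy is removed with the rate at which the mean modulus decays. Pruning by redundancy has $\theta_m=1$.

**Theorem 2.** *With $w_m=2\Delta_mG_m/G_n^2$, every such rule satisfies*

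$$\sum_{m=1}^n w_m\,\theta_m\,\chi_{{\rm an},m}^2\ge\frac87\frac Nn. \tag{10}$$

*Proof.* The traceless part of $L_m$ has squared norm $\frac45({\rm tr}L_m)^2$. Since $\langle{\rm tr}L_m\rangle=5\Delta_m$, the mean of this norm is at least $20\Delta_m^2$. Therefore

$$a_{m-1}\ge a_m-2\theta_m\frac{\Delta_m}{G_m}a_m+20\Delta_m^2 .$$

Summing over $m$, and using $a_0=0$ and $\sum_m\Delta_m=G_n$, we obtain

$$2\sum_{m=1}^n\theta_m\frac{\Delta_m}{G_m}a_m\ge a_n+20\sum_{m=1}^n\Delta_m^2\ge\frac{20G_n^2}n .$$

Substituting $a_m=35G_m^2\chi_{{\rm an},m}^2/(2N)$ gives Eq. (10). ∎

The weights sum to $1+\sum_m\Delta_m^2/G_n^2$. This tends to one if no single step carries a finite fraction of the mean modulus.

Suppose, in addition, that the rule preserves rigidity and that $\theta_m\le\theta$. For large $N$, the weighted average of $\chi^2$ between coordinations $6$ and $z$ is then at least $16/[7\theta(z-6)]$. Such a rule can avoid the divergence only through feedback of unbounded strength.

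### C. Glasses quenched from a melt

We now turn to self-organized disorder. Let $s$ denote a configuration of the melt, in coordinates scaled to the cell. Its weight is proportional to $e^{-U(s;F)/T_{\rm p}}$, and its instantaneous configurational stress is $\hat\sigma=V^{-1}\partial U/\partial F$. We assume that equilibrium averages may be differentiated with respect to strain and $T_{\rm p}$.

A *quench* is any rotation-covariant rule, deterministic or random, that turns $s$ into a glass $a$. The glass has an energy function $E_a(F)$, a stress $\sigma$ and a modulus $G$. Steepest descent to an inherent state is one example. The rule and the functions $E_a$ are held fixed when we differentiate with respect to $T_{\rm p}$.

An overbar denotes the average over melt configurations, conditioned on the resulting glass. We define a frozen modulus and a frozen specific heat,

$$G_{\rm p}=\frac V{T_{\rm p}}\langle\bar\sigma_{xy}^2\rangle,\qquad c_{\rm p}=\frac{{\rm Var}\,\bar U}{NT_{\rm p}^2}, \tag{11}$$

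where $\bar\sigma$ is the conditional average of $\hat\sigma$.

Conditioning reduces variances. Hence $c_{\rm p}$ is at most the excess specific heat of the melt at constant volume, and

$$G_{\rm p}\le G_\infty\equiv\frac V{T_{\rm p}}\langle\hat\sigma_{xy}^2\rangle .$$

In a fluid, $G_\infty$ is the configurational part of the high-frequency shear modulus [16].

Suppose that a small traceless strain $h$ is applied to the equilibrated melt just before the quench, bringing it into the reference cell. This multiplies its weight by $1+V\hat\sigma\!:\!h/T_{\rm p}$. Two response coefficients follow:

$$G_{\rm q}=\frac V{T_{\rm p}}\langle\sigma_{xy}\bar\sigma_{xy}\rangle,\qquad 
\Lambda=\frac V{T_{\rm p}}{\rm Cov}\Big(G,\ \bar\sigma_{zz}-\frac{\bar\sigma_{xx}+\bar\sigma_{yy}}2\Big). \tag{12}$$

Here $G_{\rm q}$ is the shear stress that survives the quench, per unit applied shear. The underlying covariance was studied by Abraham and Harrowell [17]. The coefficient $\Lambda$ is the change of $\langle G\rangle$ per unit volume-preserving stretch along $z$.

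**Theorem 3.** *For every melt, every quench and every $N$,*

$$\boxed{\ \chi^2\ \ge\ \frac{\rho T_{\rm p}}{G_{\rm p}}\,\frac{G_{\rm q}^2+\Lambda^2/3}{\langle G\rangle^2}\ +\ \frac1{c_{\rm p}}\left(\frac{\partial\ln\langle G\rangle}{\partial\ln T_{\rm p}}\right)^2 .} \tag{13}$$

*A term with vanishing denominator is omitted.*

*Proof.* Let $S$ and $S'$ be symmetric tensors of an isotropic ensemble, and let $h$ and $h'$ be fixed, symmetric and traceless. Isotropy implies

$$\langle(S\!:\!h)(S'\!:\!h')\rangle=2\langle S_{xy}S'_{xy}\rangle\,h\!:\!h'. \tag{14}$$

It also implies that $S\!:\!h$ has zero mean and is uncorrelated with any scalar. The three variables

$$X_1=\bar\sigma_{yy}-\bar\sigma_{xx},\qquad X_2=\bar\sigma_{zz}-\tfrac12(\bar\sigma_{xx}+\bar\sigma_{yy}),\qquad X_3=\bar U$$

are therefore mutually uncorrelated. Their variances are $4T_{\rm p}G_{\rm p}/V$, $\;3T_{\rm p}G_{\rm p}/V$ and $NT_{\rm p}^2c_{\rm p}$.

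A rotation by $\pi/2$ about $z$ exchanges $G_{xy}$ and $G_{yx}$ and reverses the sign of $X_1$. Equations (2) and (14) then give

$${\rm Cov}(G,X_1)=\tfrac12{\rm Cov}(G_{xy}-G_{yx},X_1)=\tfrac12{\rm Cov}(\sigma_{yy}-\sigma_{xx},X_1)=\frac{2T_{\rm p}G_{\rm q}}V .$$

By definition, ${\rm Cov}(G,X_2)=T_{\rm p}\Lambda/V$. Differentiating the Boltzmann weight gives

$${\rm Cov}(G,X_3)={\rm Cov}(G,U)=T_{\rm p}^2\,\frac{\partial\langle G\rangle}{\partial T_{\rm p}} .$$

Bessel's inequality states that ${\rm Var}\,G\ge\sum_i{\rm Cov}(G,X_i)^2/{\rm Var}X_i$. Multiplying it by $N/\langle G\rangle^2$ yields Eq. (13). ∎

The last term bears on the observation [1] that $\chi$ saturates while $\langle G\rangle$ does not. Keeping only this term and integrating between $T_1<T_2$ gives

$$\left|\ln\frac{\langle G\rangle_{T_1}}{\langle G\rangle_{T_2}}\right|\le\int_{T_1}^{T_2}\chi\sqrt{c_{\rm p}}\;d\ln T_{\rm p}. \tag{15}$$

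At bounded specific heat, $\chi$ cannot tend to zero while annealing continues to stiffen the glass at a finite logarithmic rate.

For example, Ref. [18] reports a 27% increase of the modulus of polydisperse soft spheres between $T_{\rm p}=0.108$ and $0.062$. Equation (15) then requires $\chi\sqrt{c_{\rm p}}\gtrsim0.43$ somewhere in that interval.

### D. The floor set by fluidity

The first term of Eq. (13) is present even when annealing and acoustoelastic coupling are absent. Its value is fixed by the inability of the melt to sustain a static shear stress. We consider two formation protocols.

*(i) Arrest at $T_{\rm p}$.* Configuration space is divided into regions $a$, in any rotation-covariant way that does not depend on strain in scaled coordinates. The system is confined to the region it occupies, so that

$$E_a(F)=-T_{\rm p}\ln\int_a e^{-U(s;F)/T_{\rm p}}\,ds .$$

Fluidity means that the equilibrium shear modulus of the unconfined melt vanishes.

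*(ii) Elastic quench.* The rule $s\mapsto a$ does not depend on the cell shape. Each $E_a(F)$ is smooth in a common neighborhood of $F=1$, and strain derivatives commute with the ensemble average. Fluidity means that equilibrating and quenching in a cell sheared by $\gamma$ produces no mean shear stress, to first order in $\gamma$. The final temperature is arbitrary and may be zero.

**Theorem 4.** *For a fluid melt, $G_{\rm q}=\langle G\rangle$ under either protocol, and*

$$\chi^2\ge\frac{\rho T_{\rm p}}{G_{\rm p}}\ge\frac{\rho T_{\rm p}}{G_\infty}. \tag{16}$$

*Under protocol (i), also $G_{\rm p}=\langle G\rangle$, so that $\chi^2\ge\rho T_{\rm p}/\langle G\rangle$.*

*Proof.* Under (i), differentiating $E_a$ gives $\sigma=\bar\sigma$, and hence $G_{\rm q}=G_{\rm p}$. The free energy of the melt is $-T_{\rm p}\ln\sum_ae^{-E_a/T_{\rm p}}$. Its second derivative along a simple shear is $V(\langle G\rangle-G_{\rm p})$, which vanishes by fluidity. This is the sum rule of Refs. [8, 9].

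Under (ii), the mean shear stress of a glass formed in a sheared cell is the average of $V^{-1}\partial_\gamma E_a$. Differentiate this average at $\gamma=0$. The derivative of the observable contributes $\langle G\rangle$, and the derivative of the Boltzmann weight contributes $-G_{\rm q}$. Their sum vanishes by fluidity.

In both cases, Eq. (16) now follows from Theorem 3. ∎

The interactions enter this floor only through a mean modulus. Reference [1] discards outliers when estimating $\chi$. Appendix B shows that the floor also constrains the central width of the distribution, so it does not rely on rare samples.

Steepest descent in a generic landscape does not satisfy (ii) exactly, because basin boundaries move under strain. At fixed $s$, the quenched stress then has jumps as a function of $\gamma$. If it is piecewise smooth with integrable jumps, the same differentiation gives $G_{\rm q}=\langle G\rangle-J$, where $J$ is the mean stress released by jumps per unit strain.

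Theorem 3 remains exact in this case, and the floor on $\chi^2$ is multiplied by $(1-J/\langle G\rangle)^2$. We expect $J$ to be small at deep supercooling, but we do not prove this.

### E. A melt that attains the bound

Consider a phantom network [19] on any connected graph with $N$ junctions and $M=zN/2$ strands. The strand $b$ joining junctions $i$ and $j$ has end-to-end vector $\mathbf r_b=F(\mathbf s_j-\mathbf s_i+\mathbf t_b)$. The energy is $U=\frac k2\sum_b|\mathbf r_b|^2$.

The shifts $\mathbf t_b\in\mathbb R^3$ are modeled on those of Mari and Kurchan [20]. Here they are equilibrium variables of the melt, with flat measure. The $\mathbf r_b$ are then independent Gaussian vectors with variance $T_{\rm p}/k$ per component, for every $F$. The partition function depends only on $\det F$, so the melt is a fluid.

The quench freezes the shifts and minimizes $U$ over the unwrapped junction positions. This projects the strand vectors orthogonally onto the cycle space of the graph, whose dimension is $n_{\rm c}=M-N+1$. We identify the glass with the projected vectors $\mathbf r_b'$. Then

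$$E_a(F)=\frac k2\sum_b|F\mathbf r_b'|^2,\qquad V\sigma=k\sum_b\mathbf r_b'\mathbf r_b'^{T},\qquad G=\sigma_{yy}.$$

The variables $V\sigma_{xx}/T_{\rm p}$, $V\sigma_{yy}/T_{\rm p}$ and $V\sigma_{zz}/T_{\rm p}$ are independent chi-squared variables, each with $n_{\rm c}$ degrees of freedom. Therefore

$$\langle G\rangle=\frac{n_{\rm c}T_{\rm p}}V,\qquad \chi^2=\frac{2N}{n_{\rm c}}=\frac{2\rho T_{\rm p}}{\langle G\rangle}=\frac4{z-2+2/N}.$$

We now evaluate the right-hand side of Eq. (13). The components removed by the quench are independent of those retained. Thus $\bar\sigma-\sigma$ is a constant multiple of the identity, and $\bar U-E_a(1)$ is a constant. Gaussian moments give

$$G_{\rm p}=G_{\rm q}=-\Lambda=\langle G\rangle,\qquad c_{\rm p}=\frac{3n_{\rm c}}{2N},\qquad\frac{\partial\ln\langle G\rangle}{\partial\ln T_{\rm p}}=1 .$$

The three terms add up to $(1+\frac13+\frac23)N/n_{\rm c}=\chi^2$. Equation (13) is an equality, and none of its coefficients can be increased.

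In this model $\chi\to0$ as $z\to\infty$, in line with the trend found for randomly linked particles [21]. Isotropy and self-organization from an equilibrium fluid therefore cannot imply a universal numerical floor. The model is of mean-field type, so it does not exclude such a floor within the narrower class of dense, short-ranged glasses.

### F. Soft spheres quenched by steepest descent

For inverse-power-law interactions, scale invariance gives an explicit zero-temperature floor that needs no assumption about basin boundaries. It applies when the volume of the $N$-particle element is allowed to fluctuate in the melt.

**Theorem 5.** *Let particles of arbitrary fixed sizes interact through repulsive pair potentials proportional to $r^{-3\alpha}$, with $\alpha>1$. Equilibrate them at pressure $p$ and temperature $T_{\rm p}$, and quench each sample by steepest descent at its own volume. Then*

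$$\chi^2\ge\frac{(1+\alpha)^2}{1+1/N+\alpha(1+\alpha)\,u/T_{\rm p}}, \tag{17}$$

*where $u$ is the mean potential energy per particle of the melt.*

*Proof.* Put $\ell=\ln V$. At fixed $s$, the energy scales as $U\propto e^{-\alpha\ell}$. Changing $\ell$ only rescales time in the descent, so the inherent state in scaled coordinates is independent of $\ell$. Hence $\partial_\ell G=-(1+\alpha)G$.

The weight of $(\ell,s)$ is proportional to $\exp[(N+1)\ell-(pV+U)/T_{\rm p}]$. Minus its logarithmic derivative with respect to $\ell$ is

$$S=\frac{pV-\alpha U}{T_{\rm p}}-(N+1).$$

Integration by parts in $\ell$ gives $\langle S\rangle=0$ and $\langle GS\rangle=-(1+\alpha)\langle G\rangle$. It also gives

$$\langle S^2\rangle=\frac{p\langle V\rangle+\alpha^2\langle U\rangle}{T_{\rm p}}=N+1+\alpha(1+\alpha)\frac{Nu}{T_{\rm p}},$$

where the last step uses $\langle S\rangle=0$. The Cauchy–Schwarz inequality ${\rm Var}\,G\ge\langle GS\rangle^2/\langle S^2\rangle$ completes the proof. ∎

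For $r^{-10}$ spheres with $u/T_{\rm p}\approx10$, Eq. (17) gives $\chi\gtrsim0.36$. This contribution comes from volume fluctuations, which are absent from the fixed-volume ensembles of Ref. [1]. For the same parameters $G_\infty=\frac{14}3\rho u$, and the fixed-volume floor (16) is $\chi\gtrsim0.15$.

## IV. Summary and outlook

We have obtained exact counterparts of the two main numerical findings of Ref. [1].

For glasses, a melt that flows must freeze in random stresses, and rotational invariance converts these stresses into modulus fluctuations. The resulting inequality (13) holds for every quench and is attained by a solvable melt. Under the protocols of Theorem 4, it gives a floor set by the ratio of thermal to elastic energy density at arrest.

For networks, each cut removes stiffness in a single direction of strain space. Under pruning by redundancy, this yields the exact law (6) and a divergence of $\chi$ at least as fast as $(z-6)^{-1/2}$.

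Three questions remain open.

1. We have not derived the value $\chi\approx0.9$ seen in simulations. The stress term alone is several times smaller, and it decreases with $T_{\rm p}$. Measuring all three terms of Eq. (13) in one ensemble would show how much of the observed plateau they account for.
2. For steepest descent at fixed volume, the stress term depends on $G_{\rm q}/\langle G\rangle$. This ratio is measurable, but we have not bounded it.
3. For networks, we give no upper bound on $\chi$. We have also not shown that the particular pruning rule of Ref. [1] has bounded feedback.

## Appendix A: Orientational averages

Let $\varepsilon$ be the unit vector in shear space that represents a randomly rotated simple shear. For any traceless symmetric tensor $v$, the averages of $(\varepsilon\cdot v)^2$ and $(\varepsilon\cdot v)^4$ are rotation-invariant polynomials in $v$.

Such invariants are generated by ${\rm tr}\,v^2$ and ${\rm tr}\,v^3$. The two averages are therefore proportional to $|v|^2$ and $|v|^4$. The condition $|\varepsilon|=1$ fixes the constants:

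$$\langle\varepsilon_i\varepsilon_j\rangle=\frac{\delta_{ij}}5,\qquad
\langle\varepsilon_i\varepsilon_j\varepsilon_k\varepsilon_l\rangle=\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{35}.$$

For fixed $C$, the modulus $G=\varepsilon^TC\varepsilon$ thus has mean $g$ and mean square

$$\frac{({\rm tr}\,C)^2+2\,{\rm tr}\,C^2}{35}=g^2+\frac2{35}{\rm tr}A^2 .$$

Averaging over samples gives Eq. (3).

## Appendix B: Insensitivity to outliers

The distribution of $G$ in computer glasses has a heavy tail whose weight vanishes as $N\to\infty$ [1, 3]. Suppose that, for some centering constants $m_N$, the variable $\sqrt N(G_{xy}-m_N)/\langle G\rangle$ converges in distribution. Let $\chi_{\rm c}^2$ be the variance of the limit, which is unaffected by that tail.

Suppose also that $W_N=\sqrt N(\sigma_{yy}-\sigma_{xx})/\langle G\rangle$ has uniformly integrable squares. This is a condition on the stress alone.

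The rescaled pair $(G_{xy},G_{yx})$ is tight, so it converges along a subsequence. Both components of the limit have variance $\chi_{\rm c}^2$, and their difference has variance at most $4\chi_{\rm c}^2$. By Eq. (2), this difference is the limit of $W_N$. Uniform integrability then gives

$$\chi_{\rm c}^2\ge\tfrac14\liminf_{N\to\infty}\langle W_N^2\rangle
=\liminf_{N\to\infty}\frac{N\langle\sigma_{xy}^2\rangle}{\langle G\rangle^2}
\ge\liminf_{N\to\infty}\frac{\rho T_{\rm p}}{G_{\rm p}}\frac{G_{\rm q}^2}{\langle G\rangle^2}.$$

The equality uses Eq. (14). The last step is the Cauchy–Schwarz inequality applied to the definition of $G_{\rm q}$.

## References

[1] K. González-López, E. Bouchbinder and E. Lerner, *Variability of mesoscopic mechanical disorder in disordered solids*, arXiv:2012.03634.

[2] W. Schirmacher, G. Ruocco and T. Scopigno, Phys. Rev. Lett. **98**, 025501 (2007).

[3] G. Kapteijns, D. Richard, E. Bouchbinder and E. Lerner, *Elastic moduli fluctuations predict wave attenuation rates in glasses*, arXiv:2008.08337.

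[4] K. Ramdin and E. Lerner, *Effect of molecular constraints on vibrational and quasilocalized excitations in glasses*, arXiv:2608.20049.

[5] G. Kapteijns, E. Bouchbinder and E. Lerner, *A unified quantifier of mechanical disorder in solids*, arXiv:2106.12613.

[6] J. A. Giannini, E. Lerner, F. Zamponi and M. L. Manning, *Scaling regimes and fluctuations of observables in computer glasses approaching the unjamming transition*, arXiv:2309.08784.

[7] K. Shiraishi and H. Mizuno, *Critical fluctuations of elastic moduli in jammed solids*, arXiv:2512.03407.

[8] H. Yoshino and M. Mézard, Phys. Rev. Lett. **105**, 015504 (2010); H. Yoshino, *Replica theory of the rigidity of structural glasses*, arXiv:1203.2341.

[9] J. P. Wittmer and H. Xu, EPL **148**, 61002 (2024).

[10] M. Shimada and E. De Giuli, *Random quench predicts universal properties of amorphous solids*, arXiv:2008.11896.

[11] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

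[12] L. Berthier *et al.*, Science **310**, 1797 (2005).

[13] M. A. Biot, J. Appl. Phys. **11**, 522 (1940).

[14] D. Hexner, A. J. Liu and S. R. Nagel, *Linking microscopic and macroscopic response in disordered solids*, arXiv:1706.06153; see also arXiv:1708.07207.

[15] M. Dereziński and M. K. Warmuth, *Reverse iterative volume sampling for linear regression*, arXiv:1806.01969.

[16] R. Zwanzig and R. D. Mountain, J. Chem. Phys. **43**, 4464 (1965).

[17] S. Abraham and P. Harrowell, *The origin of persistent shear stress in supercooled liquids*, arXiv:1201.1343.

[18] A. Shakerpoor, E. Flenner and G. Szamel, *Stability dependence of local structural heterogeneities of stable amorphous solids*, arXiv:1909.12364.

[19] P. J. Flory, Proc. R. Soc. Lond. A **351**, 351 (1976).

[20] R. Mari and J. Kurchan, J. Chem. Phys. **135**, 124504 (2011).

[21] X. Mao, P. M. Goldbart, X. Xing and A. Zippelius, *Soft random solids and their heterogeneous elasticity*, arXiv:0812.3935.
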